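\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks, citecolor=red, linkcolor=red]{hyperref}

\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\def\Nil{\mathrm{Nil}}
\def\Fld{\mathrm{Fld}}
\def\Pt{\mathrm{Pt}}
\def\Hg{\mathrm{H}}
\def\onto{\twoheadrightarrow}
\def\eps{\epsilon}

\theoremstyle{plain}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{exm}[dfn]{Example}

\begin{document}

\title[The degree of the nilpotency tower]{Lower central series and the degree of the nilpotency tower in exact Mal'tsev categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}We characterise the exact Mal'tsev categories with binary sums in which the reflection into $n$-nilpotent objects has degree $\leq n$ for every $n$. This happens if and only if it happens for $n=2$ and the lower central series satisfies $[\gamma_i,\gamma_j]\leq\gamma_{i+j}$. In the pointed case algebraic distributivity is sufficient, and for nilpotent categories it turns out to be equivalent to algebraic coherence.

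In general, if the second reflection has degree $d\geq 2$, then the degree of the $n$-th is either infinite or at most $d^{n-1}$. Examples show that the criterion and the bound are optimal.\end{abstract}

\subjclass{18E13, 18F50, 08B05, 20F18}
\keywords{Nilpotency, Mal'tsev category, higher commutator, degree of a functor, algebraic coherence}

\maketitle

\tableofcontents

\section*{Introduction}

Every object of an exact Mal'tsev category $\EE$ with binary sums carries two descending series of equivalence relations, both starting from the indiscrete relation $\nabla$. The \emph{lower central series} $\gamma_{n+1}=[\gamma_n,\nabla]$ is obtained by iterating the Smith commutator. The second series consists of the \emph{higher commutators} $\Gamma_n=[\nabla,\dots,\nabla]$ of length $n$. One always has $\gamma_n\leq\Gamma_n$. An object is \emph{$n$-nilpotent} if $\gamma_{n+1}$ is discrete, and \emph{$n$-folded} if $\Gamma_{n+1}$ is discrete. In universal algebra the latter objects are called $n$-supernilpotent.

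For pointed $\EE$, Berger and Bourn \cite{BeBo} proved that the reflection $I^n$ into the subcategory $\Nil^n(\EE)$ of $n$-nilpotent objects is the universal endofunctor of degree $\leq n$ exactly when $\Gamma_{n+1}=\gamma_{n+1}$. If this holds for all $n$, the nilpotency tower is said to be \emph{homogeneous}. They showed that $\Gamma_3=\gamma_3$ amounts to \emph{algebraic distributivity} of $\Nil^2(\EE)$. For larger $n$ they gave criteria in terms of $n$-th cross-effects, and they left open which categorical structure would guarantee homogeneity. Simeu and Van der Linden \cite{SV} then proved that \emph{algebraically coherent} semi-abelian categories have homogeneous towers. They also pointed out that they did not know how to extend the argument for the weaker hypothesis of algebraic distributivity beyond $n=2$. To our knowledge, algebraic coherence has remained the most general sufficient condition (cf. \cite{DHV,GGV}).

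Our main result is a condition which is necessary as well as sufficient, and which requires neither a zero object nor protomodularity (cf. Theorem \ref{main}): \emph{the nilpotency tower is homogeneous if and only if}
$$\Gamma_3=\gamma_3\qquad\textit{and}\qquad[\gamma_i,\gamma_j]\leq\gamma_{i+j}\quad\textit{for all }i,j\geq1.$$
Beyond the second stage, the problem thus involves binary commutators only. It is enough to consider $j=2$. No further stage can be omitted, because \emph{every} set of integers $\geq2$ is the set of stages at which homogeneity fails in some semi-abelian variety (cf. Theorem \ref{spectrum}).

The relative version of the problem, on the other hand, is decided at the second stage. The single identity $[R,\nabla,\nabla]=[[R,\nabla],\nabla]$ implies its analogues of all lengths (cf. Theorem \ref{relative}). We verify this identity in every algebraically distributive pointed exact Mal'tsev category (cf. Theorem \ref{distributive}), so that the hypothesis used in \cite{BeBo} for $n=2$ suffices for all $n$. The identity also holds in peri-abelian and in action accessible semi-abelian categories (cf. Proposition \ref{peri}). For \emph{nilpotent} pointed categories it is equivalent to algebraic distributivity, to peri-abelianness and to algebraic coherence (cf. Theorem \ref{collapse}). A coincidence of this kind was known for varieties of non-associative algebras over an infinite field \cite{GV}. Homogeneity is strictly weaker than these conditions (cf. Example \ref{metabelian}). Along the way we describe the central extensions relative to $\Nil^n(\EE)$ without the algebraic coherence assumed by Gran, Gray and Volpe \cite{GGV} (cf. Corollary \ref{galois}).

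For towers which are not homogeneous we estimate the degree $d_n$ of $I^n$. If $d_2\leq d$, then $d_n$ is either infinite or at most $d^{n-1}$ (cf. Theorem \ref{bound}). For groups with multilinear operations of arity $\leq d$, a bound of this form is due to Aichinger and Mudrinski \cite{AM2}. If the first failure of homogeneity occurs at a stage $n\geq3$, then $d_n$ is either infinite or equal to $n+1$ (cf. Theorem \ref{gap}). In semi-abelian categories satisfying the \emph{Smith is Huq} condition, all higher commutators are generated by binary ones and $d_n\leq2^{n-1}$ (cf. Theorem \ref{SH}). These bounds are attained, and there is a variety with $d_2=2$ and $d_3=\infty$. We do not determine all the sequences $(d_n)$ which occur.

The proofs rest on a \emph{Leibniz rule}: intersection with the kernel relation of an idempotent acts on commutators like a derivation, up to one correction term (cf. Theorem \ref{leibniz}). The commutators in question are a categorical form of those of Bulatov \cite{Bu}. Their elementary properties are due to Aichinger and Mudrinski \cite{AM} for Mal'tsev varieties, and run parallel to those of the Higgins commutators of \cite{HL,HV}. A ternary version for exact Mal'tsev categories has been announced by Simeu and Van der Linden. We claim no novelty for these properties, but include the short proofs. The inductive step of Theorem \ref{main} is modelled on the argument for groups in \cite[Theorem 6.23]{BeBo}, which relies on Lazard \cite{La}.\vspace{1ex}

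The text is divided into five sections.\vspace{1ex}

Section \ref{S1} constructs higher commutators and proves the Leibniz rule.

Section \ref{S2} characterises homogeneous towers and treats the relative problem.

Section \ref{S3} deals with algebraic distributivity and related conditions.

Section \ref{S4} bounds the degrees of the reflections.

Section \ref{S5} contains the examples.

\section{Idempotents and higher commutators}\label{S1}

Throughout, $\EE$ is an exact Mal'tsev category with binary sums. Such a category has coequalisers. The following facts can be found in \cite{BB,CKP}. The equivalence relations on an object form a modular lattice with bottom $\Delta$ and top $\nabla$, in which joins are given by composition. Every relation $D$ is \emph{difunctional}: $xDy$, $x'Dy$ and $x'Dy'$ imply $xDy'$. We argue with elements in the way usual for regular categories, so that existence is understood after passing to a regular epimorphic cover.

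For $f:X\to Y$ and an equivalence relation $(p_0,p_1):R\rightrightarrows X$, we write $f(R)$ for the least equivalence relation on $Y$ containing $(fp_0,fp_1)$. This operation preserves joins and is compatible with composition. If $f$ is a regular epimorphism with kernel relation $R[f]$, then $f(R)$ is the direct image of $R$, and $f^{-1}(f(R))=R\vee R[f]$.

\subsection{Invariant relations}Let $e$ be an idempotent endomorphism of $X$, with image $eX$. An equivalence relation $R$ is \emph{invariant} if $e(R)\leq R$. In that case $e$ descends to $X/R$. Invariant relations are closed under meets and joins. The kernel relation $R[e]$ is generated by the pairs $(ex,x)$. For commuting idempotents $e,e'$ we therefore have $R[ee']=R[e]\vee R[e']$, and both kernel relations are invariant under both idempotents. A morphism commuting with given idempotents is called \emph{equivariant}.

\begin{lma}\label{idem}Let $e$ be an idempotent of $X$, let $E=R[e]$, and let $R,T$ be invariant.
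\begin{itemize}
\item[(a)]$E\wedge(R\vee T)=(E\wedge R)\vee(E\wedge T)$.
\item[(b)]If $f:(X,e)\onto(X',e')$ is an equivariant regular epimorphism, then $f(E\wedge R)=R[e']\wedge f(R)$.
\item[(c)]For commuting idempotents $a,b$ of an object $Y$, the canonical morphism $bY+aY\to Y/(R[a]\wedge R[b])$ is a regular epimorphism.
\end{itemize}\end{lma}

\begin{proof}In (a) and (b) one inclusion is obvious, and we prove the other.

(a) Write $(x,z)Du$ if there is $y$ with $xRyTz$ and $ey=u$. Suppose that $xRyTz$ and $ex=ez$. Then $(x,z)D\,ey$, $(ex,ez)D\,ey$ and $(ex,ez)D\,ex$. Hence $(x,z)D\,ex$, which places $(x,z)$ in $(E\wedge R)\vee(E\wedge T)$.

(b) Let $D$ be the image of $R$ under $(u,v)\mapsto((fu,fv),(eu,ev))$. Suppose that $xRy$ and $fex=fey$. Difunctionality, applied to the images of $(x,y)$, $(ex,ey)$ and $(ex,ex)$, gives $(fx,fy)D(ex,ex)$. Thus $(fx,fy)$ lies in $f(E\wedge R)$.

(c) Let $P\leq Y$ be the image of $bY+aY$, and let $D$ be the image of $P$ under $(a,b)$. For $y$ in $Y$, the elements $ay,aby,by$ of $P$ show that $(ay,aby)$, $(aby,aby)$ and $(aby,by)$ lie in $D$. Hence so does $(ay,by)$.\end{proof}

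Part (b) is a form of the exactness of cross-effects, cf. \cite[Lemma 6.7]{BeBo} and \cite{HV}.

\subsection{Free cubes}A \emph{free $n$-cube} is a sum $S=Y_1+\cdots+Y_n$ together with an idempotent of each summand. We extend the $i$-th idempotent by the identity on the other summands to an idempotent $e_i$ of $S$. The $e_i$ commute, and we put
$$E_i=R[e_i],\qquad E_I=\bigwedge_{i\in I}E_i,\qquad E_\emptyset=\nabla.$$
If we forget $e_n$ and merge $Y_n$ with another summand, $S$ becomes a free $(n-1)$-cube.

\begin{dfn}For equivalence relations $R_1,\dots,R_n$ on $X$, let $S(R_1,\dots,R_n)$ be the free cube $R_1+\cdots+R_n$ with the idempotent $(x,y)\mapsto(x,x)$ on each summand. Let $\delta:S(R_1,\dots,R_n)\onto X$ be given by $p_1$ on each summand. The \emph{commutator} of $R_1,\dots,R_n$ is $[R_1,\dots,R_n]=\delta(E_{1\dots n})$.\end{dfn}

Note that $\delta$ is a split epimorphism and that $\delta(E_i)=R_i$.

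\begin{prp}\label{rules}Commutators have the following properties.
\begin{itemize}
\item[(a)]They are symmetric and monotone, and $[R_1,\dots,R_n]\leq[R_1,\dots,R_{n-1}]$.
\item[(b)]$f([R_1,\dots,R_n])\leq[f(R_1),\dots,f(R_n)]$, with equality if $f$ is a regular epimorphism.
\item[(c)]In a free cube, $E_I$ is the commutator of the $E_i$ with $i\in I$, for $I\neq\emptyset$. If $T$ is an equivalence relation on the summand $\iota:Y_1\to S$, then $$\iota(T)\wedge E_{2\dots n}=[\iota(T),E_2,\dots,E_n].$$
\item[(d)]$[[R_1,\dots,R_k],R_{k+1},\dots,R_n]\leq[R_1,\dots,R_n]$.
\item[(e)]They preserve binary joins in each variable.
\end{itemize}\end{prp}

\begin{proof}For any free $n$-cube $S$ and any $f:S\to X$ we have
\begin{equation}\label{univ}f(E_i)\leq R_i\text{ for all }i\quad\Longrightarrow\quad f(E_{1\dots n})\leq[R_1,\dots,R_n].\end{equation}
Indeed, the maps $(fe_i,f):Y_i\to R_i$ add up to an equivariant morphism $\tilde f:S\to S(R_1,\dots,R_n)$ with $\delta\tilde f=f$.

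Symmetry is clear. Monotonicity and the inequality in (b) follow from (\ref{univ}). So does the last part of (a), on viewing $S(R_1,\dots,R_n)$ as a free $(n-1)$-cube. In particular a commutator lies below each of its arguments. If $f$ is a regular epimorphism, the regular epimorphisms $R_i\onto f(R_i)$ add up to an equivariant regular epimorphism of cubes, and $n$ applications of Lemma \ref{idem}b give the equality in (b).

The first part of (c) follows from (a) and from (\ref{univ}) with $f=1_S$. For the second, consider the free cube $T+Y_2+\cdots+Y_n$ and its split epimorphism $f$ onto $S$ induced by $p_1:T\to Y_1$. This map commutes with $e_2,\dots,e_n$ and sends $E_1$ to $\iota(T)$. Computing $f(E_{1\dots n})$ by Lemma \ref{idem}b gives the left hand side, and computing it by (b) gives the right hand side.

For (d), apply $\delta$ to $[E_{1\dots k},E_{k+1},\dots,E_n]\leq E_{1\dots n}$, using (b) and (c). For (e), consider the free cube $X+R_2+\cdots+R_n$ and its split epimorphism $f=\langle1,p_1,\dots,p_1\rangle$ onto $X$. By (b) and (c) we have $[R,R_2,\dots,R_n]=f(\iota(R)\wedge E_{2\dots n})$. Since $\iota(R)$ is invariant under $e_2,\dots,e_n$, this preserves joins in $R$ by Lemma \ref{idem}a.\end{proof}

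These rules will mostly be used without mention. Commutators in a reflective Birkhoff subcategory agree with those in $\EE$, by Lemma \ref{idem}b applied to the unit at $S(R_1,\dots,R_n)$.

\begin{prp}\label{compare}The binary commutator is the Smith commutator. If $\,\EE$ is pointed, then $[\nabla,\dots,\nabla]$ is the Higgins commutator relation of \cite[Section 6.2]{BeBo}.\end{prp}

\begin{proof}On $S=S(R_1,\dots,R_n)$ put $e_I=\prod_{i\in I}e_i$ and $M=\bigwedge_{I\neq\emptyset}R[\delta e_I]$. The relation $U=M\wedge R[\delta]$ is invariant under all $e_i$, and $M=\bigwedge_ie_i^{-1}(U)$. Lemma \ref{idem}b, applied to $S\onto S/U$, gives $M=E_{1\dots n}\vee U$. Therefore
\begin{equation}\label{fork}[R_1,\dots,R_n]=\delta(M).\end{equation}
For $n=2$, let $P$ be the object of triples $(y,x,z)$ with $xR_1y$ and $xR_2z$. Then $M$ is the kernel relation of $h=(\delta e_2,\delta e_1e_2,\delta e_1):S\to P$. This is a regular epimorphism by Lemma \ref{idem}c, applied to the idempotents of $P$ sending $(y,x,z)$ to $(x,x,z)$ and to $(y,x,x)$. Hence $[R_1,R_2]=\Delta$ if and only if $\delta=ph$ for some $p:P\to X$. The last equation reads $p(y,x,x)=y$ and $p(x,x,z)=z$, so it says that $p$ is a connector. By Proposition \ref{rules}b, $[R_1,R_2]$ is thus the least equivalence relation modulo which $R_1$ and $R_2$ centralise each other.

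The Higgins commutator relation $H$ is the image of $E_{1\dots n}$ under the folding map of the free cube $X+\cdots+X$ with zero idempotents. By (\ref{univ}), $H\leq[\nabla,\dots,\nabla]$. Conversely, let $z_i$ be the idempotent of $S(\nabla,\dots,\nabla)$ which annihilates the $i$-th summand. Then $E_i\leq R[z_i]$ because $z_ie_i=z_i$. Moreover $\delta$ is the composite of the folding map with $p_1+\cdots+p_1$, which is equivariant for the $z_i$. Hence $\delta(E_{1\dots n})\leq H$.\end{proof}

\begin{rmk}In a Mal'tsev variety, formula (\ref{fork}) is Opr\v{s}al's description \cite{Op} of the Bulatov commutator by means of the image of $(\delta e_I)_I:S\to X^{2^n}$.\end{rmk}

\subsection{The Leibniz rule}

\begin{thm}\label{leibniz}Let $e$ be an idempotent of $X$, let $E=R[e]$, and let $R_1,\dots,R_n$ be invariant. Then
$$E\wedge[R_1,\dots,R_n]=[R_1,\dots,R_n,E]\vee\bigvee_{i=1}^n[R_1,\dots,E\wedge R_i,\dots,R_n].$$\end{thm}

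\begin{proof}The right hand side lies in the left hand side by Proposition \ref{rules}a.

On $S=S(R_1,\dots,R_n)$, let $\eps_i$ be the idempotent acting by $e\times e$ on $R_i$ and trivially on the other summands, and put $F_i=R[\eps_i]$. All the $e_i$ and $\eps_j$ commute, and $\delta\eps_1\cdots\eps_n=e\delta$. Lemma \ref{idem}a,b gives
$$E\wedge[R_1,\dots,R_n]=\delta\big((F_1\vee\cdots\vee F_n)\wedge E_{1\dots n}\big)=\bigvee_i\delta(F_i\wedge E_{1\dots n}).$$
By symmetry it is enough to bound $\delta(W)$ for $W=F_1\wedge E_{1\dots n}$.

Let $a,b$ be the restrictions of $e_1,\eps_1$ to the summand $Y=R_1$, and put $T=R[a]\wedge R[b]$. Consider the free $(n+1)$-cube
$$S'=bY+aY+R_2+\cdots+R_n,$$
in which $bY$ carries the idempotent $a$ and $aY$ carries the idempotent $b$. Let $W'$ be the meet of its $n+1$ kernel relations. The canonical map $h:S'\to S$ is equivariant for $e_1,\eps_1,e_2,\dots,e_n$. Hence (\ref{univ}) gives $h(W')\leq C\leq W$, where $C=[E_1,\dots,E_n,F_1]$.

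These $n+1$ idempotents descend along $q:S\onto S/\iota(T)=Y/T+R_2+\cdots+R_n$, and $qh$ is a regular epimorphism by Lemma \ref{idem}c. Lemma \ref{idem}b then yields $q(W)=qh(W')$, so that $W\leq C\vee\iota(T)$. By modularity and Proposition \ref{rules}c,
$$W=C\vee(W\wedge\iota(T))\leq C\vee[\iota(T),E_2,\dots,E_n].$$
We have $\delta(F_1)\leq E$. The relation $T$ identifies the elements $(x,y)$ and $(x,y')$ of $R_1$ for which $ey=ey'$, so $\delta(\iota(T))=p_1(T)\leq E\wedge R_1$. Therefore $\delta(W)$ lies in $[R_1,\dots,R_n,E]\vee[E\wedge R_1,R_2,\dots,R_n]$.\end{proof}

In particular, for invariant $A$ we have
\begin{equation}\label{simple}E\wedge[A,\nabla]=[E\wedge A,\nabla]\vee[A,E].\end{equation}

A \emph{bracket expression} is built from equivalence relations, called its \emph{entries}, by nesting commutators of length $\geq2$. Commutators of invariant relations are invariant, and commutators preserve joins. Induction on the expression thus gives the following form of the rule.

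\begin{cor}\label{expand}Let $w$ be a bracket expression with invariant entries. Then $E\wedge w$ is the join of the expressions obtained from $w$ either by replacing one entry $A$ with $E\wedge A$, or by inserting $E$ as a new entry into one of the brackets.\qed\end{cor}

By Lemma \ref{idem}a, this can be applied to several commuting idempotents in turn.

Given $R_1,\dots,R_k$ and a non-empty $B\subset\{1,\dots,k\}$, write $R_B$ for the commutator of the $R_i$ with $i\in B$. A \emph{filling} of a bracket expression $w$ is obtained in two steps. First, any number of new entries, possibly none, are inserted into the brackets of $w$. Then all the entries are replaced with $R_{B_1},\dots,R_{B_m}$, where $B_1,\dots,B_m$ is a partition of $\{1,\dots,k\}$ into non-empty sets.

\begin{lma}\label{polar}Let $w$ be a bracket expression all of whose entries are $\nabla$. Suppose that the commutator $[\nabla,\dots,\nabla]$ of length $k$ lies in $w$ on every object. Then
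$$[R_1,\dots,R_k]\leq[R_1,\dots,R_k,\nabla]\vee\bigvee\{\text{fillings of }w\}.$$
Suppose moreover that $[R,\nabla,\dots,\nabla]\leq w(R)$ for all $R$, where $w(R)$ has $R$ in one distinguished entry. Then one needs only the fillings for which the set at this entry contains $1$.\end{lma}

\begin{proof}On $S(R_1,\dots,R_k)$ we have $E_{1\dots k}=E_{1\dots k}\wedge w$, respectively $E_{1\dots k}=E_{2\dots k}\wedge w(E_1)$. Corollary \ref{expand} turns this into a join of expressions with entries $E_{B_1},\dots,E_{B_m}$, where the $B_j$ are disjoint and cover $\{1,\dots,k\}$. If some $B_j$ is empty, the expression lies in $[E_1,\dots,E_k,\nabla]$ by Proposition \ref{rules}a,c,d. Otherwise it is a filling. Now apply $\delta$.\end{proof}

\section{Homogeneous nilpotency towers}\label{S2}

Put $R^{(0)}=R$ and $R^{(n+1)}=[R^{(n)},\nabla]$. Let $\gamma_n=\nabla^{(n-1)}$, and let $\Gamma_n$ be the commutator of $n$ copies of $\nabla$. Proposition \ref{rules}d gives
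$$\gamma_n\leq\Gamma_n\qquad\text{and}\qquad[\Gamma_{a_1},\dots,\Gamma_{a_r}]\leq\Gamma_{a_1+\cdots+a_r}.$$
Unless an object is specified, a formula involving these relations is meant to hold on all objects. By Proposition \ref{rules}b, the $n$-nilpotent and the $n$-folded objects form reflective Birkhoff subcategories $\Nil^n(\EE)$ and $\Fld^n(\EE)$, with reflections $X/\gamma_{n+1}$ and $X/\Gamma_{n+1}$.

\begin{dfn}We denote by $d_n$ the least $m$ such that every $n$-nilpotent object is $m$-folded, i.e. such that $\Gamma_{m+1}\leq\gamma_{n+1}$. If there is no such $m$ we put $d_n=\infty$. The nilpotency tower is \emph{homogeneous} if $d_n\leq n$ for all $n$.\end{dfn}

For pointed $\EE$, the number $d_n$ is the degree of $I^n$, and $d_n\leq n$ means that $I^n$ is the universal endofunctor of degree $\leq n$ \cite[Proposition 6.5, Theorem 6.8]{BeBo}. For semi-abelian $\EE$, our use of the word homogeneous agrees with \cite[Theorem 6.24]{BeBo}.

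\subsection{The criterion}

\begin{lma}\label{quadratic}If $\,\Gamma_3=\gamma_3$, then $[R,\nabla,\nabla]=R^{(2)}\vee[R,\gamma_2]$ for all $R$.\end{lma}

\begin{proof}On $S(R,\nabla,\nabla)$ we have $E_{123}\leq E_1\wedge\gamma_3$. Two applications of (\ref{simple}) give $E_1\wedge\gamma_3=E_1^{(2)}\vee[\gamma_2,E_1]$. Applying $\delta$ yields one inclusion, and Proposition \ref{rules}d yields the other.\end{proof}

\begin{lma}\label{step}Let $I$ be a non-empty set of indices of a free cube, and let $A$ be invariant under all its idempotents. If $E_{I-\{i\}}\wedge A\leq[A,\nabla]$ for every $i\in I$, then $E_I\wedge A\leq[A,\nabla,\nabla]$.\end{lma}

\begin{proof}By hypothesis $E_I\wedge A\leq E_I\wedge[A,\nabla]$. By Corollary \ref{expand}, the latter is a join of terms
$$[E_J\wedge A,\,E_{B_0},E_{B_1},\dots,E_{B_r}]\qquad(r\geq0),$$
where $I$ is the disjoint union of $J,B_0,\dots,B_r$. If $r\geq1$, the term lies in $[A,\nabla,\nabla]$. If $r=0$ and $|B_0|\geq2$, it lies in $[A,[\nabla,\nabla]]$. If $r=0$ and $|B_0|\leq1$, then $J$ contains some $I-\{i\}$, and the term lies in $[[A,\nabla],\nabla]$. The last two relations are contained in $[A,\nabla,\nabla]$.\end{proof}

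The obstruction to passing from one stage to the next can now be computed.

\begin{prp}\label{obstruction}Let $n\geq2$ and assume $\Gamma_n=\gamma_n$. Then $\Gamma_{n+1}=[\gamma_{n-1},\nabla,\nabla]$. If also $\Gamma_3=\gamma_3$, then $\Gamma_{n+1}=\gamma_{n+1}\vee[\gamma_{n-1},\gamma_2]$.\end{prp}

\begin{proof}On the $(n+1)$-cube $S(\nabla,\dots,\nabla)$ take $A=\gamma_{n-1}$ and let $I$ be the set of all indices. For each $i$ we have $E_{I-\{i\}}\leq\Gamma_n=[A,\nabla]\leq A$. Lemma \ref{step} gives $E_I\leq[A,\nabla,\nabla]$, and applying $\delta$ gives $\Gamma_{n+1}\leq[\gamma_{n-1},\nabla,\nabla]$. The opposite inclusion always holds. The second formula follows by Lemma \ref{quadratic}.\end{proof}

\begin{thm}\label{main}Let $\EE$ be an exact Mal'tsev category with binary sums, and let $2\leq N\leq\infty$. The following properties are equivalent:
\begin{itemize}
\item[(a)]for each integer $n\leq N$, every $n$-nilpotent object is $n$-folded;
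\item[(b)]$\Gamma_3=\gamma_3$, and $[\gamma_i,\gamma_j]\leq\gamma_{i+j}$ whenever $i+j\leq N+1$;
\item[(c)]$\Gamma_3=\gamma_3$, and $[\gamma_{n-1},\gamma_2]\leq\gamma_{n+1}$ whenever $3\leq n\leq N$.
\end{itemize}
In particular, for pointed $\EE$, the reflection $I^n$ is the universal endofunctor of degree $\leq n$ for all $n$ if and only if $\,\Nil^2(\EE)$ is algebraically distributive and $[\gamma_i,\gamma_j]\leq\gamma_{i+j}$ for all $i,j$.\end{thm}

\begin{proof}Property (a) says that $\Gamma_{n+1}=\gamma_{n+1}$ for $n\leq N$. It implies (b) because $[\gamma_i,\gamma_j]\leq\Gamma_{i+j}$. Clearly (b) implies (c), and (c) implies (a) by Proposition \ref{obstruction} and induction on $n$. For pointed $\EE$, the equality $\Gamma_3=\gamma_3$ is equivalent to algebraic distributivity of $\Nil^2(\EE)$ by \cite[Corollary 5.16, Proposition 6.5]{BeBo}.\end{proof}

\subsection{Relative homogeneity}We call $\EE$ \emph{relatively homogeneous} if, for all $n$ and $R$, the commutator of $R$ with $n$ copies of $\nabla$ equals $R^{(n)}$. The case $R=\nabla$ shows that the nilpotency tower is then homogeneous.

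\begin{thm}\label{relative}The following properties are equivalent:
\begin{itemize}
\item[(a)]$\EE$ is relatively homogeneous;
\item[(b)]$[R,\nabla,\nabla]=[[R,\nabla],\nabla]$ for all $R$;
\item[(c)]$\Gamma_3=\gamma_3$, and $[R,[\nabla,\nabla]]\leq[[R,\nabla],\nabla]$ for all $R$.
\end{itemize}\end{thm}

\begin{proof}Properties (b) and (c) are equivalent by Lemma \ref{quadratic}, and (b) is a case of (a). Assume (b), let $n\geq2$, and suppose that the identity for $n-1$ copies of $\nabla$ is known. Index the $(n+1)$-cube $S(R,\nabla,\dots,\nabla)$ by $0,\dots,n$, and put $I=\{1,\dots,n\}$ and $A=E_0^{(n-2)}\leq E_0$. For $i\in I$ the induction hypothesis gives
$$E_0\wedge E_{I-\{i\}}\leq E_0^{(n-1)}=[A,\nabla]\leq A.$$
Lemma \ref{step} and (b) yield $E_{0\dots n}=E_I\wedge A\leq[A,\nabla,\nabla]=E_0^{(n)}$. Now apply $\delta$.\end{proof}

On nilpotent objects we obtain an analogue of the $n$ Subobjects Lemma of \cite{SV}.

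\begin{cor}\label{combs}If $\,\EE$ is relatively homogeneous and $R_0,\dots,R_n$ are equivalence relations on a nilpotent object, then
$$[R_0,\dots,R_n]=\bigvee_{\sigma\in\mathfrak{S}_n}[\cdots[[R_0,R_{\sigma(1)}],R_{\sigma(2)}],\dots,R_{\sigma(n)}].$$\end{cor}

\begin{proof}Let $C$ be the right hand side, and let $W_m$ be the commutator of $R_0,\dots,R_n$ and $m$ copies of $\nabla$. Then $C\leq W_0$. Apply Lemma \ref{polar} to $W_m$ with $w(R)=R^{(n+m)}$. As $w$ already has $n+m+1$ entries, a filling merely lists $R_0$ and then the other arguments in some order. Since $[A,\nabla]\leq A$, each filling lies in $C$. Thus $W_m\leq C\vee W_{m+1}$ for all $m$. Finally, $W_m\leq\Gamma_{n+m+1}=\gamma_{n+m+1}$ is discrete for large $m$.\end{proof}

For semi-abelian categories, part (b) of the next statement is proved in \cite{GGV}, and so is its last assertion under algebraic coherence. Central extensions are meant in the sense of Janelidze and Kelly \cite{JK}.

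\begin{cor}\label{galois}A regular epimorphism with kernel relation $R$ is central
\begin{itemize}
\item[(a)]relative to $\Nil^n(\EE)$ if and only if $[R,\gamma_j]^{(n-j)}=\Delta$ for $1\leq j\leq n$;
\item[(b)]relative to $\Fld^n(\EE)$ if and only if the commutator of $R$ with $n$ copies of $\nabla$ is discrete.
\end{itemize}
If $\,\EE$ is relatively homogeneous, both conditions are equivalent to $R^{(n)}=\Delta$.\end{cor}

\begin{proof}In an exact Mal'tsev category central and normal extensions coincide \cite{JK}. Centrality therefore means that $p_0:R\to X$ and the unit at the object $R$ are jointly monic. Now $E=R[p_0]$ is the kernel relation of an idempotent of $R$. By (\ref{simple}) and Theorem \ref{leibniz},
$$E\wedge\gamma_{n+1}=\bigvee_{j=1}^n[E,\gamma_j]^{(n-j)}\qquad\text{and}\qquad E\wedge\Gamma_{n+1}=[E,\nabla,\dots,\nabla].$$
Since $E\wedge R[p_1]=\Delta$, these relations are discrete precisely when their images under $p_1$ are, and $p_1(E)=R$. For the last assertion, observe that the join of the relations in (a) lies between $R^{(n)}$ and the commutator in (b).\end{proof}

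\section{Algebraic distributivity and algebraic coherence}\label{S3}

In this section $\EE$ is pointed, and $N(R)$ denotes the zero class of $R$. Recall that $\EE$ is \emph{unital}: no proper subobject of a product contains both axes \cite{BB}. It is \emph{algebraically distributive} if the canonical maps $(Z\times X)+_Z(Z\times Y)\to Z\times(X+Y)$ are invertible. It is \emph{algebraically coherent} if base-change between the categories of points $\Pt_B(\EE)$ preserves strongly epimorphic cospans \cite{CGV}.

\subsection{Algebraically distributive categories}The following lemma replaces protomodularity. For varieties, compare \cite[Chapter 7]{FM}.

\begin{lma}\label{hyper}Let $R$ be an equivalence relation on $X$ with $R^{(n)}=\Delta$ for some $n$.
\begin{itemize}
\item[(a)]Every equivalence relation $U$ with $N(R)\leq N(U)$ contains $R$.
\item[(b)]Every subobject $H\geq N(R)$ is $R$-saturated: $x\in H$ and $xRy$ imply $y\in H$.
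\end{itemize}
Consequently, if all objects of $\,\EE$ are nilpotent, then $\EE$ is semi-abelian.\end{lma}

\begin{proof}Put $K=N(R)$, and assume first that $R$ is central. Its connector with $\nabla$ satisfies $p(y,x,u)\,R\,u$ and $p(p(y,x,u),u,v)=p(y,x,v)$, cf. \cite{BG}. The morphism $\varphi:X\times K\to X$ given by $\varphi(x,k)=p(k,0,x)$ has $\varphi(x,0)=x$ and $\varphi(0,k)=k$. If $xRy$, then $y=\varphi(x,k)$ for $k=p(y,x,0)\in K$. The subobject of $X\times K$ defined by $x\,U\varphi(x,k)$ contains both axes, and so does the subobject of $H\times K$ defined by $\varphi(x,k)\in H$. This proves (a) and (b) for central $R$.

In general $Z=R^{(n-1)}\leq R$ is central, so $U\geq Z$ and $H$ is $Z$-saturated. We may therefore pass to $X/Z$ and conclude by induction on $n$.

For the last assertion, let $H\leq X$ contain the kernel and the image of an idempotent $e$. By (b), $H$ is $R[e]$-saturated, hence $H=X$. This is protomodularity.\end{proof}

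\begin{thm}\label{distributive}An algebraically distributive pointed exact Mal'tsev category with binary sums is relatively homogeneous. In particular, $I^n$ is its universal endofunctor of degree $\leq n$ for every $n$.\end{thm}

\begin{proof}Consider a free cube $S=Y_0+Y_1+Y_2$ with zero idempotents. For $i=1,2$, let $C_i$ be the equivalence relation on $S$ generated by the kernel relation of $Y_0+Y_i\onto Y_0\times Y_i$. It is invariant under all $e_j$, and $C_i\leq E_{0i}$. By algebraic distributivity,
$$S/(C_1\vee C_2)=(Y_0\times Y_1)+_{Y_0}(Y_0\times Y_2)\cong Y_0\times(Y_1+Y_2).$$
Thus $C_1\vee C_2=E_0\wedge R[e_1e_2]\geq E_{012}$. Lemma \ref{idem}a and Proposition \ref{rules}c give
$$E_{012}\leq(C_1\wedge E_2)\vee(C_2\wedge E_1)=[C_1,E_2]\vee[C_2,E_1]\leq E_0^{(2)}.$$

We now check property (b) of Theorem \ref{relative} for a relation $R$ on $X$. Passing to a quotient, we may assume $R^{(2)}=\Delta$. Take $S=N(R)+X+X$. The canonical regular epimorphism $S\onto X$ sends $E_1$ and $E_2$ to $\nabla$, and it sends $E_0$ to $R$ by Lemma \ref{hyper}a. Hence $[R,\nabla,\nabla]\leq R^{(2)}$.\end{proof}

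\subsection{Semi-abelian categories}\label{semiab}If $\EE$ is semi-abelian, $N$ is an isomorphism onto the lattice of normal subobjects. We write $[-,-]_\Hg$ and $[-,-,-]_\Hg$ for the Higgins commutators of subobjects. They are the images of $N(E_{12})$ and $N(E_{123})$, formed in the sum of the subobjects with zero idempotents. They are symmetric, monotone and preserved by direct images. We use the formulas
\begin{gather*}[H\vee Z,L]_\Hg=[H,L]_\Hg\vee[Z,L]_\Hg\vee[H,Z,L]_\Hg,\\ N([R,T])=[N(R),N(T)]_\Hg\vee[N(R),N(T),X]_\Hg\end{gather*}
of \cite[Proposition 2.22, Theorem 4.16]{HV}. Together they show that, for every subobject $H$,
\begin{equation}\label{absorb}[H\vee Z,L]_\Hg=[H,L]_\Hg\qquad\text{if }Z\leq N(R),\ L\leq N(T)\text{ and }[R,T]=\Delta.\end{equation}
A subobject $M\leq X$ is normal if and only if $[M,X]_\Hg\leq M$ \cite[Theorem 6.3]{MM}. By protomodularity, a subobject $L$ which is stable under an idempotent $e$ satisfies
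\begin{equation}\label{split}L=eL\vee(L\wedge\ker e).\end{equation}

The \emph{Smith is Huq} condition (SH) says that $N([R,T])$ is always the normal closure of $[N(R),N(T)]_\Hg$. The category is \emph{peri-abelian} in the sense of Bourn if and only if $N([R,R])=[N(R),N(R)]_\Hg$ for all $R$ \cite[Proposition 2.5]{GrV}. Of \emph{action accessible} categories we use only two properties, proved in \cite{BJ}: they satisfy (SH), and each normal subobject has a centraliser which is normal.

We shall work in quotients of free cubes by invariant relations. There we keep the letters $e_i$ and $E_I$, and put $K_I=N(E_I)$. By Lemma \ref{idem}b, $E_I$ is the image of the relation of the same name on the cube. It is thus still the commutator of the $E_i$ with $i\in I$.

\begin{prp}\label{peri}A semi-abelian category which is peri-abelian or action accessible is relatively homogeneous.\end{prp}

\begin{proof}As in the proof of Theorem \ref{distributive}, it suffices to show $E_{012}\leq E_0^{(2)}$ in a free cube $S=Y_0+Y_1+Y_2$ with zero idempotents. This means that $K_{012}=0$ in $Q=S/E_0^{(2)}$. On $Q$, the relation $E_0\wedge(E_1\vee E_2)=E_{01}\vee E_{02}\leq E_0^{(1)}$ is central. Let $Z$ be its zero class.

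Suppose that $\EE$ is peri-abelian, and put $L=K_1\vee K_2$. Then $L=e_0L\vee Z$ by (\ref{split}). By (\ref{absorb}) we get $K_{12}\leq[L,L]_\Hg=[e_0L,e_0L]_\Hg\leq e_0Q$. Hence $K_{012}\leq K_0\wedge e_0Q=0$.

Suppose that $\EE$ is action accessible. Let $Y\leq e_2Q$ be the image of $Y_1$, whose normal closure is $K_1$. We have $K_0=e_1e_2K_0\vee Z$, so that
$$M=[K_0,Y]_\Hg=[e_1e_2K_0,Y]_\Hg\leq e_2Q.$$
As $M\leq K_{01}$ is central, it is normal. In $Q/M$, the centraliser of the image of $K_0$ is normal and contains the image of $Y$, hence also that of $K_1$. Now (SH) gives $K_{01}\leq M$, and therefore $K_{012}\leq K_2\wedge e_2Q=0$.\end{proof}

\subsection{Nilpotent categories}

\begin{thm}\label{collapse}Let $\EE$ be a pointed exact Mal'tsev category with binary sums in which every object is nilpotent. Then $\EE$ is semi-abelian, and the following properties are equivalent:
\begin{itemize}
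\item[(a)]$\EE$ is algebraically coherent;
\item[(b)]$\EE$ is algebraically distributive;
\item[(c)]$[R,\nabla,\nabla]=[[R,\nabla],\nabla]$ for all $R$;
\item[(d)]$N([R,T])=[N(R),N(T)]_\Hg$ for all $R,T$;
\item[(e)]$\EE$ is peri-abelian.
\end{itemize}\end{thm}

\begin{proof}The first assertion is part of Lemma \ref{hyper}. Property (a) implies (b) by \cite[Lemma 5.9]{BeBo}, (b) implies (c) by Theorem \ref{distributive}, and (d) clearly implies (e).

Assume (c), and let $R,T$ be equivalence relations on $X$. By (\ref{univ}), the subobject $[N(R),N(T),X]_\Hg$ lies in the zero class of $[\nabla,R,T]$. By Theorem \ref{relative} and Corollary \ref{combs}, this relation equals $[R^{(1)},T]\vee[R,T^{(1)}]$. Applying this to $R^{(i)}$ and $T^{(j)}$, we see that the subobjects $M_{ij}=N([R^{(i)},T^{(j)}])$ satisfy
$$M_{ij}\leq[N(R),N(T)]_\Hg\vee M_{i+1,j}\vee M_{i,j+1}.$$
They vanish when $i+j$ is large, so $M_{00}\leq[N(R),N(T)]_\Hg$. This proves (d).

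Assume (e). To prove (a) it suffices to show that the kernel functors $\Pt_B(\EE)\to\EE$ preserve strongly epimorphic cospans \cite[Section 3]{CGV}. Let $A'\to A\leftarrow A''$ be such a cospan, with kernels $K'\to K\leftarrow K''$. Let $H\leq K$ be the join of the images of $K'$ and $K''$, and let $R$ be the kernel relation of $A\to B$. The point $A/[R,R]$ is an abelian group object of $\Pt_B(\EE)$, so the cospan induces a regular epimorphism $A'\times_BA''\onto A/[R,R]$. By (e), the induced regular epimorphism on kernels is $K'\times K''\onto K/[K,K]_\Hg$. Unitality gives $H\vee[K,K]_\Hg=K$.

We deduce $H=K$ by induction on the nilpotency class $c$ of $K$, the case $c\leq1$ being clear. Let $Z\leq K$ be the zero class of the central relation $\gamma_c$. The induction hypothesis for $K/Z$ gives $H\vee Z=K$. Then $[K,K]_\Hg=[H,H]_\Hg\leq H$ by (\ref{absorb}), and hence $H=K$.\end{proof}

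\begin{cor}If $\,\EE$ satisfies the hypothesis of Theorem \ref{distributive} or of Proposition \ref{peri}, then each $\Nil^n(\EE)$ is an algebraically coherent semi-abelian category.\end{cor}

\begin{proof}Property (c) passes to reflective Birkhoff subcategories.\end{proof}

\section{Reflections with bounded degree}\label{S4}

\subsection{General bounds}In this subsection $\EE$ need not be pointed.

\begin{thm}\label{bound}Let $d\geq2$ and assume $d_2\leq d$. Then an $n$-nilpotent object which is $m$-folded for some $m$ is $d^{n-1}$-folded. In particular, $d_n\leq d^{n-1}$ or $d_n=\infty$.\end{thm}

\begin{proof}For $k>d$ we have $\Gamma_k\leq[[\nabla,\nabla],\nabla]$. A filling of this expression lies in a commutator $[R_{B_1},\dots,R_{B_r}]$ with $1<r<k$, as one sees by merging the sets in the inner bracket. For $a_1+\cdots+a_k=N$, Lemma \ref{polar} thus gives
$$[\Gamma_{a_1},\dots,\Gamma_{a_k}]\leq\Gamma_{N+1}\vee\bigvee\{[\Gamma_{b_1},\dots,\Gamma_{b_r}]\mid1<r<k,\ b_1+\cdots+b_r=N\}.$$
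Start from $a_1=\cdots=a_N=1$ and repeat as long as the length exceeds $d$. For all $N\geq2$ we obtain
\begin{equation}\label{decomp}\Gamma_N\leq\Gamma_{N+1}\vee\bigvee\{[\Gamma_{b_1},\dots,\Gamma_{b_r}]\mid2\leq r\leq d,\ b_1+\cdots+b_r=N\}.\end{equation}
If $c\geq1$ and $N>dc$, then some $b_j$ exceeds $c$ in each term, so $\Gamma_N\leq\Gamma_{N+1}\vee[\Gamma_{c+1},\nabla]$. On an $m$-folded object, descending induction on $N$ gives $\Gamma_{dc+1}\leq[\Gamma_{c+1},\nabla]$. Since $\Gamma_2=\gamma_2$, induction on $n$ gives $\Gamma_{d^{n-1}+1}\leq\gamma_{n+1}$ on this object.\end{proof}

At the first stage where homogeneity fails, there is much less room.

\begin{thm}\label{gap}Let $n\geq3$ and assume $d_k\leq k$ for all $k<n$. Then an $n$-nilpotent object which is $m$-folded for some $m$ is $(n+1)$-folded. In particular, $d_n\leq n+1$ or $d_n=\infty$.\end{thm}

\begin{proof}It suffices to show that on an $n$-nilpotent object, $\Gamma_{N+1}=\Delta$ implies $\Gamma_N=\Delta$ whenever $N\geq n+2$. Note that $[\Gamma_n,\nabla]=\gamma_{n+1}=\Delta$ on such an object.

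By (\ref{decomp}) with $d=2$, the relation $\Gamma_N$ is the join of the $[\Gamma_i,\Gamma_j]$ with $i+j=N$. These are discrete if $i\geq n$ or $j\geq n$, so we may assume $i,j\geq3$. Choose $1\leq s<i$ and $1\leq t<j$ with $s+t=n$. Use (\ref{decomp}) repeatedly to split $\Gamma_i$ into $s$ entries and $\Gamma_j$ into $t$ entries. The error terms contribute only to $\Gamma_{N+1}=\Delta$. Hence $[\Gamma_i,\Gamma_j]$ lies in a join of commutators $[\Gamma_{a_1},\dots,\Gamma_{a_n}]$ in which $a_1+\cdots+a_n=N$ and at least two of the $a_l$ exceed $1$. In particular $N-a_l\geq n$ for every $l$.

Apply Lemma \ref{polar} to such a commutator, with $w=\gamma_n$. The first term lies in $\Gamma_{N+1}$. A filling lists the $\Gamma_{a_l}$ in some order, and thus lies in $[\Gamma_{N-a_l},\nabla]\leq[\Gamma_n,\nabla]$ for some $l$. All these relations are discrete.\end{proof}

\subsection{The Smith is Huq condition}Under (SH) the degrees are always finite.

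\begin{thm}\label{SH}In a semi-abelian category satisfying \emph{(SH)}, each commutator $[R_1,\dots,R_k]$ is the join of the nested binary commutators whose entries are $R_1,\dots,R_k$ in some order. Consequently $d_n\leq2^{n-1}$ for all $n$.\end{thm}

\begin{proof}We claim that in a free $k$-cube with $k\geq3$, the relation $E_{1\dots k}$ is the join of the commutators $[E_{B_1},\dots,E_{B_r}]$ over all partitions with $1<r<k$.

For $k=3$, let $Q$ be the quotient of the cube by $[E_{12},E_3]\vee[E_{13},E_2]\vee[E_{23},E_1]$. We must show $K_{123}=0$ in $Q$. By (\ref{split}),
$$K_1=e_3K_1\vee K_{13},\qquad K_2=e_3K_2\vee K_{23},\qquad Q=e_3Q\vee K_3.$$
Put $M=K_{12}\wedge e_3Q$. Three applications of (\ref{absorb}) give
$$[K_1,K_2]_\Hg=[e_3K_1,e_3K_2]_\Hg\leq M\qquad\text{and}\qquad[M,Q]_\Hg=[M,e_3Q]_\Hg\leq M.$$
So $M$ is normal, and (SH) yields $K_{12}\leq M$. Therefore $K_{123}\leq K_3\wedge e_3Q=0$.

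To pass from $k$ to $k+1$, view a free $(k+1)$-cube as a free $k$-cube, and intersect the decomposition of $E_{1\dots k}$ with $E_{k+1}$. By Lemma \ref{idem}a and Theorem \ref{leibniz}, a term of length $r$ becomes a join of terms of lengths $r$ and $r+1$. This proves the claim.

Applying $\delta$, we obtain the first assertion by induction on $k$. It shows that $\Gamma_N$ is the join of the $[\Gamma_i,\Gamma_j]$ with $i+j=N$. Hence $\Gamma_{2c+1}\leq[\Gamma_{c+1},\nabla]$, and $\Gamma_{2^{n-1}+1}\leq\gamma_{n+1}$ follows by induction on $n$.\end{proof}

\section{On multilinear algebras and expanded rings}\label{S5}

\subsection{Multilinear algebras}Consider a variety of vector spaces over a field, equipped with multilinear operations of arity $\geq2$. It is semi-abelian, and we identify its congruences with ideals. A \emph{monomial} is a multilinear composite of operations. We view it as a rooted tree, whose \emph{length} is its number of arguments and whose \emph{height} is the greatest depth of an argument. A binary monomial of length $m$ and height $m-1$ is called a \emph{comb}.

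The commutator of ideals $J_1,\dots,J_m$ of an algebra $A$ is spanned by the values of monomials having $m$ distinct arguments in $J_1,\dots,J_m$ respectively. To see this, use the free cube $(A+J_1)+J_2+\cdots+J_m\onto A$ in which $e_i$ annihilates $J_i$. The linear projection $\prod_i(1-e_i)$ onto $N(E_{1\dots m})$ keeps exactly the monomials involving every $J_i$. In particular, $\Gamma_m$ is spanned by the values of monomials of length $\geq m$, and $\gamma_{n+1}$ by the values of monomials of height $\geq n$.

\begin{exm}The bounds of Theorems \ref{bound} and \ref{SH} are attained. Take all algebras with one $d$-linear operation. The greatest length of a monomial of height $<n$ is $d^{n-1}$, and free algebras have monomial bases. Hence $d_n=d^{n-1}$ for all $n$. For $d=2$ this variety satisfies (SH), because $JJ'=J'J=0$ forces every monomial with one argument in $J$ and another in $J'$ to vanish.\end{exm}

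\begin{exm}\label{metabelian}Take the algebras with one bilinear product satisfying $(xy)(zt)=0$. All monomials other than combs vanish, so the tower is homogeneous. In the free $3$-nilpotent algebra on $x,y,z$, let $J$ be the ideal generated by $x$. Then $x(yz)$ lies in $[J,\gamma_2]$, but not in $J^{(2)}$, which is spanned by monomials containing $x$ at depth $\geq2$. By Theorem \ref{collapse}, the $3$-nilpotent algebras form a variety with homogeneous tower which is neither algebraically coherent nor algebraically distributive.\end{exm}

\begin{thm}\label{spectrum}For every set $\Sigma\subset\{2,3,\dots\}$ there is a semi-abelian variety in which $d_n>n$ holds if and only if $n\in\Sigma$.\end{thm}

\begin{proof}Let $A_2$ have basis $a,z$ and one trilinear operation, whose only non-zero value on basis vectors is $t(a,a,a)=z$. It is $2$-nilpotent but not $2$-folded, and all monomials of length $>3$ vanish on it.

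Let $n\geq3$. Call an interval of $\{0,\dots,n\}$ \emph{admissible} if it is a singleton, or $[0,i]$ with $i\leq n-2$, or $[i,n]$ with $i\geq2$, or the whole of $[0,n]$. A \emph{splitting} is a decomposition of an admissible interval into two admissible intervals $J<J'$. The splittings are
$$[0,i-1]\cup\{i\},\qquad\{i+1\}\cup[i+2,n],\qquad[0,i]\cup[i+1,n]\qquad(1\leq i\leq n-2).$$
Let $A_n$ have a basis vector $b_J$ for each admissible $J$, and a bilinear operation for each splitting. This operation sends $(b_J,b_{J'})$ to $b_{J\cup J'}$ and all other pairs of basis vectors to zero.

A monomial of length $m$ which does not vanish on $A_n$ subdivides an admissible interval $J$ by successive splittings into $J_1<\dots<J_m$. It sends $(b_{J_1},\dots,b_{J_m})$ to $b_J$ and all other tuples of basis vectors to zero. As a function on $A_n$ it therefore depends only on the subdivision. Clearly $m\leq n+1$, and $m=n+1$ occurs. A monomial with $m=n+1$ is not a comb, since no singleton can be split off $[0,n]$. Hence $A_n$ is $n$-nilpotent but not $n$-folded.

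If $2\leq m\leq n$, then the monomial agrees on $A_n$ with a comb. For $J\neq[0,n]$ it is itself a comb. For $J=[0,n]$ the subdivision is $[0,u],\{u+1\},\dots,\{v-1\},[v,n]$, where $u\geq1$ or $v\leq n-1$. If $u\geq1$, we can split off $[0,u]$ first and then remove singletons one at a time, which gives a comb. The other case is symmetric.

Now take the disjoint union of the operations of the $A_n$ with $n\in\Sigma$, and let each operation act as zero on the algebras other than its own. Consider the variety generated by these algebras. We have $d_n>n$ for $n\in\Sigma$. Monomials which mix operations of different $A_n$ vanish identically. Let $k\geq2$ lie outside $\Sigma$. A non-vanishing monomial of length $\geq k+1$ is then binary, so its values are values of a binary monomial of length exactly $k+1$. The latter uses the operations of a single $A_n$ with $n>k$, and therefore agrees identically with a comb. Hence $\Gamma_{k+1}=\gamma_{k+1}$.\end{proof}

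For $\Sigma=\{n\}$, the condition of Theorem \ref{main}c at each stage $k\neq n$ holds, because $[\gamma_{k-1},\gamma_2]\leq\Gamma_{k+1}=\gamma_{k+1}$. The condition at stage $n$, which for $n=2$ is $\Gamma_3=\gamma_3$, must then fail. So none of these conditions follows from the others. In this variety $d_n=n+1$, which shows that the bound of Theorem \ref{gap} is attained.

\subsection{A reflection of infinite degree}The alternative $d_n=\infty$ cannot be removed from Theorems \ref{bound} and \ref{gap}.

\begin{prp}There is a semi-abelian variety with $d_2=2$ and $d_3=\infty$.\end{prp}

\begin{proof}Consider commutative rings without unit, with a further binary operation $g$ subject only to
$$g(x,y+x^2)=2\,g(x,y).$$
Putting $x=0$ gives $g(0,y)=0$. The variety is thus pointed, and it is semi-abelian because it has a group operation.

In a $2$-nilpotent algebra $X$, the element $x^2$ lies in the central ideal $K=\gamma_2$, and addition $X\times K\to X$ is a homomorphism. Therefore $g(x,y+x^2)=g(x,y)+g(0,x^2)=g(x,y)$, which forces $g=0$. The $2$-nilpotent algebras are thus the commutative rings with $xyz=0$, and $d_2=2$.

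On $A=\ZZ/2\times\ZZ/2\times\ZZ/3$ put $xy=(0,x_1y_1,0)$ and
$$g(x,y)=\begin{cases}(0,0,(-1)^{y_2})&\text{if }x_1=1,\\0&\text{if }x_1=0.\end{cases}$$
The defining identity holds since $2=-1$ in $\ZZ/3$. The third factor is a central ideal, and the quotient is a ring with $xyz=0$ and $g=0$. Hence $A$ is $3$-nilpotent. For $m\geq1$, the term
$$\sum_{I\subset\{1,\dots,m\}}(-1)^{|I|}\,g\Big(x,\sum_{i\in I}u_i\Big)$$
vanishes identically as soon as one of its $m+1$ variables is zero, so its values lie in $\Gamma_{m+1}$. At $x=(1,0,0)$ and $u_1=\cdots=u_m=(0,1,0)$ it takes the value $(0,0,2^m)\neq0$. Thus $A$ is not $m$-folded for any $m$.\end{proof}

\end{document}
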